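\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\nerve}{nerve}
\DeclareMathOperator{\we}{we}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Ho}{Ho}
\newcommand{\id}{\mathrm{id}}
\newcommand{\M}{\mathcal M}
\newcommand{\C}{\mathcal C}
\newcommand{\Sets}{\mathcal{S}ets}

\begin{document}

\title[Complete Segal spaces of functors]{Complete Segal spaces arising from large functor categories}
\author{Claude}
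\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the locally small categories $I$ such that, for every model category $\M$, the classification diagram of $\M^I$ models the complete Segal space of homotopy coherent $I$-diagrams in $\M$. All small categories were known to have this property. The general criterion is a homotopical form of Isbell's condition for concreteness. It follows that every map between the complete Segal spaces of two model categories, the first of which is concrete, comes from an essentially unique functor preserving weak equivalences.
\end{abstract}

\maketitle

\section{Introduction and Overview}

A model category presents a homotopy theory, and Rezk's classification diagram is a direct way of recovering the homotopy theory from the presentation. It assigns to a category $\C$ with weak equivalences the simplicial space $N\C$ whose $n$th space is the nerve of the weak equivalences in $\C^{[n]}$. Rezk showed that a Reedy fibrant replacement $(N\M)^f$ is a complete Segal space when $\M$ is a simplicial model category \cite[8.3]{rezk}. Bergner proved this for every model category, and identified the mapping spaces and homotopy category of $(N\M)^f$ with those of the hammock localization \cite[6.2]{bergner}.

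Bergner's theorem has since been extended in two ways. Its hypothesis was weakened by Barwick and Kan \cite{bkpartial} and by Low and Mazel-Gee \cite{lmg}; see also Meier \cite{meier}, and, for arbitrary relative categories, Mazel-Gee \cite{mg} and Arakawa and Cnossen \cite{ac}. Its conclusion, which amounts to saying that strict and homotopy coherent diagrams of shape $[n]$ have the same classifying space, was extended to other shapes. Following work of Dwyer and Kan on diagrams of simplicial sets \cite{dkclass}, Cisinski proved that $\M^I$ presents the homotopy theory of coherent $I$-diagrams for every model category $\M$ and every \emph{small} category $I$ \cite[7.9.8]{cisinski}; compare Lenz \cite{lenz}. To our knowledge, this is the best previous result in the second direction for model categories with all small limits and colimits, which are the ones considered here and in \cite{bergner}.

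Smallness, however, excludes the functors from one model category to another. When $I$ is large, the bar construction which rigidifies a diagram involves large colimits, and these do not exist in $\M$. Passing to a larger universe produces a functor with values outside $\M$, and restricting to small functors, as Chorny and Dwyer do \cite{cd}, leaves out some of the functors.

In this paper we find the exact range of the theorem among all locally small categories. Call $I$ \emph{stratifiable} if every small set of objects lies in a small full subcategory $Y$ such that, for each map $f$ of $I$, the category of factorizations of $f$ through $Y$ is empty or contractible. We prove that if $I$ is stratifiable, then for every model category $\M$ the simplicial space $N(\M^I)^f$ is a complete Segal space, equivalent to that of $I$-diagrams in $(N\M)^f$ (Theorem \ref{main}). Bergner's theorem is the case $I=[0]$. Conversely, if $I$ is not stratifiable, then some coherent $I$-diagram in some locally small model category has no strict model at all (Theorem \ref{char}). We do not assume functorial factorizations. When they exist, $N(\M^I)^f$ is a complete Segal space by \cite{bkpartial}, and what is new is its identification.

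A category with finite limits turns out to be stratifiable exactly when it is \emph{concrete}, meaning that it admits a faithful functor to sets. So if $\M'$ is a concrete model category, such as topological spaces or any combinatorial model category, then the category of all functors $\M'\to\M$ preserving weak equivalences presents the internal hom from $(N\M')^f$ to $(N\M)^f$. One would like this statement for every $\M'$, but in that generality we show it to be false (Theorem \ref{hom}).

The condition on $Y$ is a nonlinear version of the stratifying ideals of Cline, Parshall, and Scott \cite{cps}, from which we take the name. Connectedness of factorization categories plays a similar role in Shulman's work on Reedy categories \cite{shulman}. The counting argument in Lemma \ref{types} is in the spirit of the work of Isbell and Freyd on concreteness \cite{isbell}, \cite{freyd}, and the model category used for the converse is a filtered variant of the one in \cite{cd}.

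\section{Background on Model Categories and Classification Diagrams}

In this section, we fix conventions and state the known results that we use.

Fix an uncountable inaccessible cardinal $\kappa$, and call a set \emph{small} if its cardinality is less than $\kappa$. A \emph{locally small} category has small hom-sets and, up to equivalence, at most $\kappa$ objects. Nerves, localizations, and functor categories are formed in a larger universe. A \emph{model category} has small limits and colimits. We do not require it to be locally small unless we say so.

A category is \emph{contractible} if its nerve is weakly contractible. A functor $F\colon C\to D$ is \emph{homotopy cofinal} if all the categories $d/F$ are contractible, and \emph{homotopy initial} if all the $F/d$ are. Restriction along such a functor does not change colimits, respectively limits, in any quasi-category \cite[4.1.1.8, 4.1.3.1]{htt}.

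For a category $\C$ with a subcategory $\we(\C)$ of weak equivalences, let $\gamma\colon\C\to L\C$ be its localization as a quasi-category. Its mapping spaces and homotopy category are those of the hammock localization $L^H\C$; see \cite{ac}. A quasi-category $\mathcal E$ corresponds to the complete Segal space $R\mathcal E$ whose $n$th space is the maximal Kan complex $\Fun([n],\mathcal E)^\simeq$ \cite{jt}.

\begin{theorem}[{\cite[3.8]{mg}}]\label{universal}
The map $N\C\to RL\C$ induced by $\gamma$ is a weak equivalence in the complete Segal space model structure.
\end{theorem}

In these terms, Bergner's theorem is the first assertion below. Both assertions need only finite limits and colimits.

\begin{theorem}[{\cite[6.2]{bergner}, \cite{lmg}, \cite[7.6.17]{cisinski}}]\label{known}
For a model category $\M$, the map $N\M\to RL\M$ is a levelwise weak equivalence, and each $L(\M^{[n]})\to\Fun([n],L\M)$ is an equivalence.
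\end{theorem}

If $A$ is cofibrant and $Z_\bullet$ is a simplicial resolution of $Z$, then $\Hom(A,Z_\bullet)$ models $\Map_{L\M}(A,Z)$ \cite[4.4]{dkfunction}. The quasi-category $L\M$ has small limits and colimits, and they are computed by homotopy limits and colimits in $\M$ \cite[\S\S7.5, 7.7, 7.9]{cisinski}. In particular, $\gamma$ preserves pullbacks of fibrant objects along fibrations, and limits of Reedy fibrant diagrams on small inverse categories.

For colimits we use the Bousfield--Kan formula \cite[Ch.~19]{hirsch}. Let $D$ be small, and let $X\colon D\to\M^{\Delta}$ be a diagram of cosimplicial resolutions of a diagram $G\colon D\to\M$. Put
\begin{equation}\label{bk}
\hocolim_D X=\int^{[n]\in\Delta}\coprod_{d_0\to\cdots\to d_n}X^n(d_0),
\qquad QX(d)=\hocolim_{D/d}X.
\end{equation}
These objects are strictly functorial in the pair $(D,X)$. The map $QX\to G$ is an objectwise weak equivalence, and the maps $QX(d)\to\hocolim_DX$ form a colimit cone both in $\M$ and in $L\M$. (The diagram $QX$ is built from free cells, so mapping it into a simplicial resolution gives an injectively fibrant diagram of spaces.)

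We also need a special case of Cisinski's approximation theorem.

\begin{theorem}[{\cite[7.6.15]{cisinski}}]\label{approx}
Let $\M_f$ be the category of fibrant objects of a model category, and let $\Phi\colon\M_f\to\mathcal E$ be a functor to a quasi-category with finite limits. Suppose that $\Phi$ preserves the terminal object and pullbacks along fibrations, that it inverts precisely the weak equivalences, and that every map $e\to\Phi X$ is equivalent over $\Phi X$ to the image of a map $X'\to X$. Then $\Phi$ induces an equivalence $L\M\simeq L(\M_f)\to\mathcal E$.
\end{theorem}

The next lemma is standard. We recall a proof which avoids functorial factorizations.

\begin{lemma}\label{choices}
For an object $G$ of a model category, the category of weak equivalences $X\to G$ with $X$ cofibrant is contractible.
\end{lemma}

\begin{proof}
It is nonempty, so by simplicial approximation it suffices to contract any diagram $X$ in it indexed by a finite poset. Choose a Reedy cofibrant replacement $X'\to X$, and factor $\colim X'\to G$ as a cofibration followed by a weak equivalence $Z\to G$. Then $X\leftarrow X'\to Z$ connects $X$ to a constant diagram.
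\end{proof}

For any category $I$, composition with $\gamma$ defines a map
\[ \Theta_{I,\M}\colon N(\M^I)\longrightarrow R\Fun(I,L\M), \]
where the weak equivalences of $\M^I$ are objectwise. By Theorem \ref{known}, the target is equivalent to the complete Segal space $((N\M)^f)^I$ of $I$-diagrams in $(N\M)^f$. In degree zero we have the map
\[ \theta_{I,\M}\colon\nerve(\we(\M^I))\longrightarrow\Fun(I,L\M)^\simeq. \]

\begin{definition}
A category $I$ is \emph{rectifiable} if $\Theta_{I,\M}$ is a levelwise weak equivalence for every model category $\M$.
\end{definition}

Theorem \ref{known} identifies $\Theta_{I,\M}$ in degree $n$ with $\theta_{I,\M^{[n]}}$. So $I$ is rectifiable as soon as $\theta_{I,\M}$ is a weak equivalence for every $\M$.

\section{Stratifiable Categories}

Here we define stratifiable categories and embed each of them in a category having many epimorphisms.

Let $Y$ be a full subcategory of $I$ and $f\colon a\to c$ a map of $I$. The objects of $\Fact_Y(f)$ are the factorizations $a\to y\to c$ of $f$ with $y\in Y$. Its morphisms are the maps $y\to y'$ under $a$ and over $c$.

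\begin{definition}
The subcategory $Y$ is \emph{stratifying} if $\Fact_Y(f)$ is empty or contractible for every $f$. A locally small category is \emph{stratifiable} if each small set of objects is contained in a small stratifying subcategory.
\end{definition}

\begin{definition}\label{filtration}
An \emph{epimorphic filtration} of a category $P$ consists of a nondecreasing sequence $(P_\alpha)_{\alpha<\kappa}$ of small full subcategories with union $P$, and a nondecreasing sequence of small infinite cardinals $\lambda_\alpha$ with supremum $\kappa$, with the following property. For any object $x$, every nonempty family of at most $\lambda_\alpha$ maps from $x$ to objects of $P_\alpha$ factors through a single epimorphism $x\to y$ with $y\in P_\alpha$.
\end{definition}

The proof of the next result uses the familiar construction of small pure subobjects; compare \cite[\S2.D]{ar}.

\begin{prop}\label{enlarge}
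If $I$ is stratifiable, then there is a fully faithful functor $I\to P$ such that $P$ has an epimorphic filtration and, for each $x\in P$, the category $x/I$ has a small homotopy initial subcategory.
\end{prop}

\begin{proof}
Write $I$ as the union of a nondecreasing sequence $(Y_\alpha)_{\alpha<\kappa}$ of small stratifying subcategories. Let $\lambda_\alpha$ be the maximum of $\aleph_0$, $|\alpha|$, and the number of maps in $Y_\alpha$.

For a functor $V$ from $I$ to small sets and $v\in V(c)$, let $\Fact_\alpha(V,v)$ be the category of triples $(y,w,g)$ with $y\in Y_\alpha$, $w\in V(y)$, $g\colon y\to c$, and $gw=v$. Say that $V$ is \emph{generated on} $Y_\alpha$ if these categories are nonempty for all $v$. Let $\mathcal V$ be the category of those $V$ which are generated on some $Y_\alpha$ and for which $\Fact_\beta(V,v)$ is empty or contractible for all $\beta$ and $v$. It contains the representable functors, since the $Y_\beta$ are stratifying.

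Let $\mathcal V_\alpha\subseteq\mathcal V$ consist of the $V$ which are generated on $Y_\alpha$ and for which $V|Y_\alpha$ has at most $\lambda_\alpha$ elements. Such a $V$ is the left Kan extension of $V|Y_\alpha$, so $\mathcal V_\alpha$ is essentially small. The $\mathcal V_\alpha$ increase with $\alpha$ and exhaust $\mathcal V$. Take $P$ to be a skeleton of $\mathcal V^{op}$, filtered by the $\mathcal V_\alpha^{op}$, with the Yoneda embedding $I\to P$. For $V\in\mathcal V_\alpha$, the category $V/I$ is the category of elements of $V$. The elements lying over $Y_\alpha$ form a homotopy initial subcategory, as the relevant comma categories are the $\Fact_\alpha(V,v)$.

Now suppose given at most $\lambda_\alpha$ maps $V_i\to V$, with $V_i\in\mathcal V_\alpha$ and $V\in\mathcal V$. We must find a subfunctor $U\subseteq V$ in $\mathcal V_\alpha$ containing their images. Start with the union of the images in $V|Y_\alpha$. There are at most $\lambda_\alpha$ finite systems of equations $w'=kw$, where $k$ is a map of $Y_\alpha$ and each of $w,w'$ is an unknown or an element of this union. Adjoin one solution of each system which is solvable in $V$, pass to the subfunctor generated, and repeat countably many times. We obtain a subfunctor $U_0\subseteq V|Y_\alpha$ with at most $\lambda_\alpha$ elements, in which every such system with parameters in $U_0$ is solvable if it is solvable in $V$. Let $U\subseteq V$ be generated by $U_0$. Then $U|Y_\alpha=U_0$, and $U$ contains the images of the $V_i$. It remains to see that $U\in\mathcal V$.

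First let $\beta\leq\alpha$, and let $K$ be a nonempty finite subcomplex of the nerve of $\Fact_\beta(U,v)$. Since $\Fact_\beta(V,v)$ is contractible, its nerve has a finite connected subcomplex $K'\supseteq K$ in which $K$ is null-homotopic. The edges of $K'$ impose finitely many equations on the elements $w$ occurring in its vertices. We can therefore replace each such $w$ by some $r(w)\in U_0$, keeping those already in $U_0$ and preserving the equations. The element $g\,r(w)$ attached to a vertex $(y,w,g)$ is constant along edges and equals $v$ on $K$, so it equals $v$ throughout $K'$. Thus $r$ defines a map $K'\to\nerve(\Fact_\beta(U,v))$ extending the inclusion of $K$, and this inclusion is null-homotopic. Hence $\Fact_\beta(U,v)$ is empty or contractible. For $\beta=\alpha$ it is always nonempty.

If $\beta>\alpha$, the comma category of the inclusion $\Fact_\alpha(U,v)\to\Fact_\beta(U,v)$ over $(y,w,g)$ is the contractible category $\Fact_\alpha(U,w)$. So $\Fact_\beta(U,v)$ is contractible by Quillen's Theorem A.
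\end{proof}

\section{Resolutions by Inverse Categories}

In this section, we show that a diagram on a category with an epimorphic filtration can be recovered, using only small colimits, from its restriction to an inverse category.

A category is \emph{inverse} if its objects have ordinal degrees which are lowered by every nonidentity map. It has \emph{small coslices} if the maps out of each object form a small set.

\begin{prop}\label{resolve}
Let $P$ have an epimorphic filtration. Then there exist
\begin{enumerate}[\upshape (i)]
\item an inverse category $J$ with small coslices and a functor $\varphi\colon J\to P$,
\item a split opfibration $\pi\colon E\to P$ with small fibers $E_c$, and
\item a functor $\psi\colon E\to J$ and a natural transformation $u\colon\varphi\psi\to\pi$,
\end{enumerate}
such that the functor $E_c\to P/c$ defined by $u$ is homotopy cofinal for every $c$.
\end{prop}

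We begin by constructing $J$. Define a set $J_\alpha$ by recursion, as follows. An element is a pair $j=(x,S)$, where $x\in P_\alpha$ and $S$ is a set of at most $\lambda_\alpha$ pairs $(p,j')$. Here $j'=(x',S')$ is a previously constructed element of $J_\alpha$ and $p\colon x\to x'$ is a map of $P$. We require that $(p,j')\in S$ and $(p',j'')\in S'$ imply $(p'p,j'')\in S$. The recursion ends after $\lambda_\alpha^+$ steps, so $J_\alpha$ is small. These sets increase with $\alpha$.

Let $J$ have as objects the union of the $J_\alpha$. The nonidentity maps out of $(x,S)$ are the elements $(p,j')$ of $S$, with target $j'$, and they are composed as in $P$. Then $J$ is inverse, with degree given by set-theoretic rank, and has small coslices. Any map with source in $J_\alpha$ has target in $J_\alpha$. The functor $\varphi(x,S)=x$ is faithful.

For $x\in P$, call an object $(j,\,p\colon x\to\varphi j)$ of $x/J$ \emph{epic} if $p$ is an epimorphism. An epic object has at most one map to any object of $x/J$.

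\begin{lemma}\label{epic}
Given a nonempty family of at most $\lambda_\alpha$ objects of $x/J_\alpha$, there is an epic object of $x/J_\alpha$ mapping to all of them.
\end{lemma}

\begin{proof}
Call the objects $(j_i,p_i)$, and write $p_i=p_i'p$ with $p\colon x\to y$ an epimorphism and $y\in P_\alpha$. Let $S$ consist of the pairs $(\varphi(m)p'_i,j')$ for all $i$ and all maps $m\colon j_i\to j'$, including identities. Then $((y,S),p)$ has the required property.
\end{proof}

Next we sort the maps out of each object into a small number of classes. For each $b\in P$, well-order the maps with source $b$ so that, for every $\alpha$, those with target in $P_\alpha$ form an initial segment. For $f$ with source $b$, let $\sigma(f)$ be the least $h$ such that $f=f'h$ for some $f'$. Say that maps $g$ and $g'$ with the same source $c$ have the same \emph{type} if $\sigma(gk)=\sigma(g'k)$ for all $k$ with target $c$. In that case $gk$ and $g'k$ also have the same type.

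\begin{lemma}\label{types}
The set of types of maps with source $c$ is small.
\end{lemma}

\begin{proof}
Suppose $c\in P_\alpha$. Let $t(g)$ be the set of spans $c\xleftarrow{k'}z\xrightarrow{h'}y$ in $P_\alpha$ such that $gk'$ factors through $h'$. It suffices to show that $g$ and $g'$ have the same type when $t(g)=t(g')$.

Let $k\colon b\to c$ and $h=\sigma(gk)$. Since $h\leq k$, the target of $h$ is in $P_\alpha$. So we can write $k=k'p$ and $h=h'p$, where $p$ is an epimorphism with target in $P_\alpha$. Cancelling $p$ shows that $(k',h')\in t(g)=t(g')$. Thus $g'k$ factors through $h$, and $\sigma(g'k)\leq\sigma(gk)$. Equality follows by symmetry.
\end{proof}

For each $\alpha$, let $\bar\alpha\geq\alpha$ be the least ordinal such that there are at most $\lambda_{\bar\alpha}$ types of maps out of any object of $P_\alpha$. Then $\bar\alpha<\kappa$, and $\bar\alpha$ is nondecreasing in $\alpha$.

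\begin{proof}[Proof of Proposition \ref{resolve}]
An object of $E_c$ is a functor $e\colon c/P\to J$, together with maps $u_g\colon\varphi e(g)\to c'$ natural in $g\colon c\to c'$. Writing $e_g\colon e(\id_c)\to e(g)$ for the image of the map $\id_c\to g$, we require that
\begin{enumerate}[\upshape (a)]
\item $e(g)\in J_{\bar\alpha}$ whenever the target of $g$ is in $P_\alpha$,
\item $e_g$ depends only on the type of $g$, and
\item $\varphi(e_g)$ is an epimorphism.
\end{enumerate}
Morphisms are natural transformations compatible with the maps $u_g$. By (c) and the faithfulness of $\varphi$, an object is determined by $u_{\id}$ and the maps $e_g$, and a morphism is determined by its component at $\id_c$. So $E_c$ is small, by (a), (b), and Lemma \ref{types}.

For $k\colon c\to c'$, put $(k_*e)(g)=e(gk)$, with structure maps $u_{gk}$. Condition (a) is preserved, and so are (b) and (c), since $(k_*e)_g\,e_k=e_{gk}$ and $e_k$ can be cancelled. Thus $c\mapsto E_c$ is a functor; let $\pi\colon E\to P$ be its Grothendieck construction. Define $\psi(c,e)=e(\id_c)$, and send a morphism $(k,\,n\colon k_*e\to e')$ to $n_{\id}\,e_k$. The maps $u_{\id}$ give the natural transformation $u$.

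Fix $f\colon x\to c$. An object of the comma category $f/E_c$ is a pair $(e,p)$ with $p\colon x\to\varphi e(\id_c)$ and $u_{\id}p=f$. If $p$ is an epimorphism, then $(e,p)$ has at most one map to any other object. We prove that $f/E_c$ is nonempty, and that any two objects receive maps from a single $(e,p)$ with $p$ an epimorphism. It then follows that $f/E_c$ is cofiltered, hence contractible.

Both claims use the following construction. Suppose given a small well-founded poset $\Omega$ and an order-preserving function $\ell\colon\Omega\to\kappa$, with at most $\lambda_{\ell(\omega)}$ elements below each $\omega$. Suppose given also finite nonempty sets $A_\omega$ of objects of $x/J_{\ell(\omega)}$, and an element $\omega(g)\in\Omega$ for each $g$ with source $c$, such that
\begin{itemize}
\item $\omega(g'g)\leq\omega(g)$, and $\omega(g)$ depends only on the type of $g$;
\item $\ell(\omega(g))\leq\bar\alpha$ whenever the target of $g$ is in $P_\alpha$;
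\item $gf$ factors through some member of $A_{\omega(g)}$.
\end{itemize}
Using Lemma \ref{epic} and recursion on $\Omega$, choose epic objects $(j_\omega,p_\omega)$ of $x/J_{\ell(\omega)}$ mapping to all members of $A_\omega$ and to all $(j_{\omega'},p_{\omega'})$ with $\omega'<\omega$. Put $e(g)=j_{\omega(g)}$, define $e$ on morphisms by the unique maps under $x$, and define $u_g$ by $u_g\,p_{\omega(g)}=gf$. Since the $p_\omega$ are epimorphisms, $e$ is a functor, the $u_g$ are natural, and (c) holds. Conditions (a) and (b) follow from the hypotheses on $\omega(g)$. So we have an object $(e,p_{\omega(\id)})$ of $f/E_c$ whose second entry is an epimorphism.

For nonemptiness, choose $\alpha_0$ with $c\in P_{\alpha_0}$, and let $\Omega$ be the set of maps $h\colon c\to y$ with $y\in P_{\alpha_0}$. Give it the partial order generated by the relations $\sigma(gh)\preceq h$. This order is contained in the chosen well-ordering, so it is well-founded. Set $\ell(h)=\bar\alpha$, where $\alpha$ is least with $y\in P_\alpha$. The map $\sigma(gh)$ depends only on $h$ and the type of $g$, and its target is again in $P_\alpha$. Iterating, we find that at most $\lambda_{\bar\alpha}$ elements lie below $h$. Take $A_h=\{((y,\emptyset),hf)\}$ and $\omega(g)=\sigma(g)$, which lies in $\Omega$ because $\sigma(g)\leq\id_c$. Writing $g=g_0\sigma(g)$ gives
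\[ \sigma(g'g)=\sigma(g'g_0\,\sigma(g))\preceq\sigma(g). \]
The second hypothesis holds because $\sigma(g)\leq g$, and the third because $g$ factors through $\sigma(g)$.

Now let $(e^1,p^1)$ and $(e^2,p^2)$ be objects of $f/E_c$. Let $\Omega$ be the set of pairs $(m_1,m_2)$ of maps $m_i\colon e^i(\id_c)\to j_i$ in $J$, where $(m_1',m_2')\leq(m_1,m_2)$ if each $m'_i$ factors through $m_i$. This poset is well-founded since $J$ is inverse. Let $\ell(m_1,m_2)$ be the least $\alpha$ with $j_1,j_2\in J_\alpha$; then at most $\lambda_\alpha$ elements lie below $(m_1,m_2)$. Let $A_{(m_1,m_2)}$ consist of the two objects $(j_i,\varphi(m_i)p^i)$, and put $\omega(g)=(e^1_g,e^2_g)$. The hypotheses hold because $e^1$ and $e^2$ belong to $E_c$. The resulting object $(e,p)$ comes with maps $e(g)\to e^i(g)$ under $x$. Their sources are epic, so they are natural in $g$ and compatible with the $u_g$. They are the required morphisms $(e,p)\to(e^i,p^i)$.
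\end{proof}

\section{Comparison of Strict and Homotopy Coherent Diagrams}

We can now prove our extension of Bergner's theorem.

\begin{theorem}\label{main}
Let $I$ be a stratifiable category and $\M$ a model category. Then $\Theta_{I,\M}$ is a levelwise weak equivalence. Thus $N(\M^I)^f$ is a complete Segal space equivalent to $((N\M)^f)^I$. For any functors $G,H\colon I\to\M$ there are weak equivalences
\[ \map_{N(\M^I)^f}(G,H)\simeq\Map_{L^H(\M^I)}(G,H)\simeq\Map_{\Fun(I,L\M)}(\gamma G,\gamma H), \]
and the homotopy categories of $N(\M^I)^f$, $\M^I$, and $\Fun(I,L\M)$ are equivalent.
\end{theorem}

We treat in turn the categories $J$, $P$, and $I$. The first step is the usual Reedy induction, as in \cite[\S7.6]{cisinski}.

\begin{prop}\label{inverse}
An inverse category $J$ with small coslices is rectifiable.
\end{prop}

\begin{proof}
The category $\M^J$ has a model structure with objectwise cofibrations and weak equivalences. The usual proof \cite[5.1.3]{hovey} applies, since all matching objects are small limits. By Theorem \ref{known}, it suffices to show that $L(\M^J)\to\Fun(J,L\M)$ is an equivalence.

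We apply Theorem \ref{approx} to $(\M^J)_f\to\Fun(J,L\M)$. Reedy fibrations are objectwise fibrations, so only the last hypothesis needs proof. It follows by applying the next claim to $\{1\}\times J\subseteq[1]\times J$.

Let $D$ be an inverse category with small coslices, and let $D'$ be a full subcategory which contains the targets of all maps out of its objects. Given $F\colon D\to L\M$, a Reedy fibrant $X\colon D'\to\M$, and an equivalence $\epsilon\colon F|D'\to\gamma X$, we claim that $(X,\epsilon)$ extends to such a pair on $D$.

By Zorn's lemma it suffices to add an object $d$ of least degree outside $D'$. Let $B$ be the small category of nonidentity maps out of $d$, and let $B^\triangleleft$ be obtained by adjoining an initial object. The nerve of $D'\cup\{d\}$ is the pushout of $\nerve(D')\leftarrow\nerve(B)\to\nerve(B^\triangleleft)$, so we need only extend from $B$ to $B^\triangleleft$. Since the restriction
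\[ \Fun(B^\triangleleft,L\M)\longrightarrow\Fun(B,L\M) \]
is an isofibration, $\epsilon|B$ lifts to an equivalence $F|B^\triangleleft\to F_0$. The diagram $X|B$ is Reedy fibrant, so the fiber over $\gamma X|B$ is equivalent to $L\M_{/\gamma A}$, where $A=\lim_BX$ is fibrant. Every object of this slice is represented by a fibration to $A$. Choose one, $X(d)\to A$, representing $F_0$. This extends $X$, and a composite of the equivalences $F|B^\triangleleft\to F_0\to\gamma X|B^\triangleleft$, chosen over $\epsilon|B$, extends $\epsilon$.
\end{proof}

\begin{prop}\label{retract}
A category $P$ with an epimorphic filtration is rectifiable.
\end{prop}

\begin{proof}
Choose data as in Proposition \ref{resolve}. We show that $\theta_{P,\M}$ is a retract of $\theta_{J,\M}$ in the homotopy category of spaces.

Left Kan extension $\pi_!\colon\Fun(E,L\M)\to\Fun(P,L\M)$ exists and is given by colimits over the small fibers $E_c$ \cite[\S4.3.3]{htt}. For $F\colon P\to L\M$, the transformation $u$ induces a natural map
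\begin{equation}\label{counit}
\pi_!\psi^*\varphi^*F\longrightarrow F.
\end{equation}
It is an equivalence, because $E_c\to P/c$ is homotopy cofinal and $P/c$ has a terminal object.

We next model $\pi_!\psi^*$ strictly. Let $\mathcal B$ be the category whose objects are diagrams $G\in\M^J$ equipped with a cosimplicial resolution $X\to G$ in $\M^J$, and whose maps are compatible pairs of weak equivalences. The projection $\mathcal B\to\we(\M^J)$ is an opfibration, and its fibers are contractible by Lemma \ref{choices} applied to $(\M^J)^\Delta$. By Quillen's Theorem A it is a weak equivalence on nerves, and so is its pullback $\mathcal B'\to\we(\M^P)$ along $\varphi^*$.

Cofibrations in $\M^J$ are objectwise, so each $X(j)$ is a cosimplicial resolution of $G(j)$. Applying \eqref{bk} to $X\psi$ on each fiber of $\pi$, we obtain functors $TX\colon P\to\M$ and $QX\colon E\to\M$, with
\[ TX(c)=\hocolim_{E_c}X\psi,\qquad QX(c,e)=\hocolim_{E_c/e}X\psi, \]
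and natural maps $\psi^*G\leftarrow QX\to\pi^*TX$. The first is a weak equivalence, and the second gives a colimit cone in $L\M$ on each fiber. Therefore
\begin{equation}\label{model}
\gamma TX\simeq\pi_!\psi^*\gamma G,
\end{equation}
naturally on $\mathcal B$. In particular $T$ is a functor $\mathcal B\to\we(\M^P)$, and it determines a homotopy class
\[ t\colon\nerve(\we(\M^J))\longrightarrow\nerve(\we(\M^P)). \]

If $G=\varphi^*H$, then $u$ gives a map $TX\to H$, natural on $\mathcal B'$. Under \eqref{model} it corresponds to \eqref{counit}, so it is a weak equivalence. Thus $t\varphi^*\simeq\id$. We also have
\[ \theta_{J,\M}\,\varphi^*=\varphi^*\,\theta_{P,\M},\qquad
\theta_{P,\M}\,t\simeq\pi_!\psi^*\,\theta_{J,\M},\qquad
\pi_!\psi^*\varphi^*\simeq\id. \]
These relations exhibit the retraction, and $\theta_{J,\M}$ is a weak equivalence by Proposition \ref{inverse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
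Choose $I\to P$ as in Proposition \ref{enlarge}. Right Kan extensions along this functor reduce to small limits, so they exist both in $\M$ and in $L\M$. We will not need the two to agree.

Let $\mathcal W\subseteq\M^P$ be the subcategory of maps restricting to weak equivalences on $I$, and let $\mathcal W'\subseteq\Fun(P,L\M)$ be the subcategory of maps restricting to equivalences on $I$. We have a commutative square
\[ \begin{array}{ccc}
\nerve(\mathcal W)&\longrightarrow&\mathcal W'\\
\big\downarrow&&\big\downarrow\\
\nerve(\we(\M^I))&\xrightarrow{\ \theta_{I,\M}\ }&\Fun(I,L\M)^\simeq.
\end{array} \]
Since $I\to P$ is fully faithful, right Kan extension provides a right adjoint to each vertical map. So the vertical maps are weak homotopy equivalences.

Regard $\mathcal W$ as a category with weak equivalences $\we(\M^P)$. In each degree, $R\mathcal W'$ is a union of components of $R\Fun(P,L\M)$, and its preimage under $\Theta_{P,\M}$ is $N\mathcal W$. By Proposition \ref{retract}, the map $N\mathcal W\to R\mathcal W'$ is thus a levelwise weak equivalence. Theorem \ref{universal} shows that the top map is a localization, and hence a weak homotopy equivalence. It follows that $\theta_{I,\M}$ is one also.

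As $\M$ was arbitrary, $I$ is rectifiable. By Theorem \ref{universal} again, $L(\M^I)\to\Fun(I,L\M)$ is an equivalence, and the remaining assertions follow.
\end{proof}

If $\C$ is a category with weak equivalences, let $\Fun^h(\C,\M)\subseteq\M^\C$ be the full subcategory of functors which preserve weak equivalences.

\begin{cor}\label{relative}
If the underlying category of $\C$ is stratifiable, then for every model category $\M$ the simplicial space $N(\Fun^h(\C,\M))^f$ is a complete Segal space equivalent to $((N\M)^f)^{N\C}$.
\end{cor}

\begin{proof}
In each degree, $R\Fun(L\C,L\M)$ is equivalent to a union of components of $R\Fun(\C,L\M)$, and the preimage of this union under $\Theta_{\C,\M}$ is $N(\Fun^h(\C,\M))$. Apply Theorems \ref{main} and \ref{universal}.
\end{proof}

\section{A Characterization of the Rectifiable Categories}

In this section, we prove the converse of Theorem \ref{main}, and then work out what stratifiability means for several kinds of categories.

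\begin{prop}\label{converse}
For every locally small category $I$, there are a locally small model category $\mathcal T$ and a functor $F\colon I\to L\mathcal T$ with the following property: if $F\simeq\gamma G$ for some $G\colon I\to\mathcal T$, then $I$ is stratifiable.
\end{prop}

\begin{proof}
Embed $I$ fully in a locally small category $\mathcal K$ with small limits, for example its free completion. Let $\mathcal A$ be the projective model category of functors from $\mathcal K^{op}\times\kappa$ to simplicial sets of the larger universe. We write an object as a sequence $(X_\delta)_{\delta<\kappa}$ of simplicial presheaves, and put $X_\infty=\colim_\delta X_\delta$.

Call $X$ \emph{bounded} if it is the left Kan extension of a diagram of small simplicial sets on $\mathcal K_0^{op}\times[0,\beta]$, where $\beta<\kappa$ and $\mathcal K_0\subseteq\mathcal K$ is a small full subcategory closed under finite limits. We are free to enlarge $\mathcal K_0$ and $\beta$. This extension is constant from $\beta$ on, and its value at $a\in\mathcal K$ is a filtered colimit over $(a/\mathcal K_0)^{op}$. So the extension functor, which is left Quillen, also preserves monomorphisms, images, fibrations, and weak equivalences. If $\mathcal K_0$ is closed under limits of size less than a regular cardinal $\lambda$, these colimits are $\lambda$-filtered, and the functor preserves limits of size less than $\lambda$. Thus the bounded objects form a locally small category, closed in $\mathcal A$ under small limits and colimits; compare \cite{cd}, \cite{dl}.

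Let $\mathcal T$ be the full subcategory of bounded objects for which all maps $X_\delta\to X_{\delta'}$ are monomorphisms. It is closed under small limits. It also has small colimits: form the colimit in $\mathcal A$ and replace each $X_\delta$ by its image in $X_\infty$. Give $\mathcal T$ the three classes of maps inherited from $\mathcal A$. Only the factorization axiom is not automatic. To factor a map, apply the small object argument on a suitable $\mathcal K_0^{op}\times[0,\beta]$ and extend. The result lies in $\mathcal T$, because attaching a free cell at stage $\delta_0$ adjoins the same new simplices to every $X_\delta$ with $\delta\geq\delta_0$. So $\mathcal T$ is a model category. Cofibrant objects and simplicial resolutions in $\mathcal T$ remain so in $\mathcal A$, and hence $L\mathcal T\to L\mathcal A$ is fully faithful.

Write $I$ as the union of a nondecreasing sequence $(Z_\delta)_{\delta<\kappa}$ of small full subcategories. Define $B\colon I\to\mathcal A$ by letting $B(c)_\delta(a)$ be the nerve of the category of diagrams $a\to z\to c$ with $z\in Z_\delta$. In each simplicial degree, $B(c)_\delta$ is a small coproduct of presheaves represented by objects of $Z_\delta$. Once $c\in Z_\delta$, the composition map $B(c)_\delta\to\mathcal K(-,c)$ is a weak equivalence. Making the sequence constant from such a $\delta$ on therefore gives an object of $\mathcal T$ weakly equivalent to $B(c)$. So $\gamma B$ factors through a functor $F\colon I\to L\mathcal T$.

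Suppose that $F\simeq\gamma G$, and let $Y\subseteq I$ be a small full subcategory. Choose $\beta$ such that $Y\subseteq Z_\beta$ and $G(y)_\beta=G(y)_\infty$ for all $y\in Y$, and put $Z=Z_\beta$. We claim that $\Fact_Y(f)\to\Fact_Z(f)$ is null-homotopic for every $f$ which factors through $Y$.

Fix $a\in I$, and define a diagram of spaces on $I$ by
\[ B_Y(c)=\coprod_{f\colon a\to c}\nerve(\Fact_Y(f)), \]
and similarly $B_Z$. Let $H\subseteq I(a,-)$ be the subfunctor of maps factoring through $Y$. By assumption, the map of diagrams $G(-)_\beta(a)\to G(-)_\infty(a)$ is equivalent to $B_Z\to I(a,-)$. Choose a vertex $\xi$ of $G(a)_\infty(a)$ in the component corresponding to $\id_a$. If $f\colon a\to c$ factors through $Y$, then by the choice of $\beta$ the vertex $G(f)\xi$ lies in the subcomplex $G(c)_\beta(a)$ of $G(c)_\infty(a)$. So $f\mapsto G(f)\xi$ is a natural transformation $H\to G(-)_\beta(a)$. It yields a map $H\to B_Z$ over $I(a,-)$ in the quasi-category of diagrams of spaces.

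Now $B_Y$ is the homotopy left Kan extension of $I(a,-)|Y$, and $B_Z\to I(a,-)$ is an equivalence on $Y$. Hence any two maps $B_Y\to B_Z$ over $I(a,-)$ are homotopic. In particular, the inclusion is homotopic to the composite $B_Y\to H\to B_Z$. The first of these two maps sends all of $\Fact_Y(f)$ to the point $f$, which proves the claim.

Iterating, we obtain small full subcategories $Y=Y_0\subseteq Y_1\subseteq\cdots$ such that each inclusion $\Fact_{Y_n}(f)\to\Fact_{Y_{n+1}}(f)$ with nonempty source is null-homotopic. Their union is small and stratifying.
\end{proof}

In the following cases, $I$ is always locally small. Note that stratifiability and concreteness are both self-dual conditions.

\subsection{Case 1: $I$ has small slices or small coslices}

In the first situation, any small set of objects lies in a small full subcategory $Y$ which contains the sources of all maps into its objects. If $f\colon a\to c$ factors through $Y$, then $a\in Y$, so $\Fact_Y(f)$ has an initial object. Thus $I$ is stratifiable, and the second situation is dual. This case includes all small categories.

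\subsection{Case 2: $I$ is accessible}

Suppose that $I$ is $\lambda$-accessible, and assume that it is skeletal. There are arbitrarily large small regular cardinals $\mu>\lambda$ such that $I$ is $\mu$-accessible and each $\mu$-presentable object receives fewer than $\mu$ maps from $\lambda$-presentable objects \cite[2.11--2.15]{ar}. Let $Y$ consist of the $\mu$-presentable objects, so that $Y/c$ is $\mu$-filtered with colimit $c$.

For any $g\colon y\to c$ in $Y/c$, there is then a map $y\to y'$ in $Y/c$ coequalizing all pairs of maps from $\lambda$-presentable objects which $g$ coequalizes. These objects generate $I$, so the same holds for pairs with arbitrary source. It follows that $\Fact_Y(f)$ is filtered whenever it is nonempty, and $I$ is stratifiable.

\subsection{Case 3: $I$ is not concrete}

Call two spans $y\leftarrow a\to y'$ and $y\leftarrow a'\to y'$ equivalent if they form commutative squares with the same cospans $y\to c\leftarrow y'$. Isbell's condition is that there is a small set of equivalence classes for each $y$ and $y'$. Freyd proved that it is equivalent to concreteness \cite{freyd}.

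Suppose that $y$ and $y'$ lie in a small stratifying subcategory $Y$. Since nonempty factorization categories are connected, a span and a cospan commute exactly when there is a finite zigzag from $y$ to $y'$ in $Y$ on which the span extends to a cone and the cospan extends to a cocone. So the class of a span is determined by a subset of the small set of such zigzags. Thus every stratifiable category is concrete. For example, the homotopy category of pointed spaces is not concrete \cite{freydhtpy}, so it is not stratifiable.

\subsection{Case 4: $I$ is concrete and has finite limits or finite colimits}

By duality, assume that $I$ has finite limits, and let $U\colon I\to\Sets$ be faithful. A regular subobject $s\to x$ is determined by the image of $Us\to Ux$, so each object has a small set of regular subobjects. Hence any small set of objects lies in a small full subcategory $Y$ which is closed, up to isomorphism, under binary products and regular subobjects.

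For $y,y'\in Y$ and any $c$, a pullback $y\times_cy'$ is a regular subobject of $y\times y'$. So $\Fact_Y(f)$ has binary products, and is contractible if it is nonempty. Thus $I$ is stratifiable.

\subsection{Case 5: $I$ is a large poset}

Posets are concrete, but they need not be rectifiable, and the failure can already occur for chain complexes over a field $k$. Let $I$ have elements $a_i$, $b$, $b'$, $c_j$ for $i,j<\kappa$, with order generated by $a_i<b<c_j$ and $a_i<b'<c_j$.

Let $G$ be a diagram with $G(b)$ and $G(b')$ acyclic. Given a $0$-cycle of $G(a_i)$, choose chains bounding its images in $G(b)$ and $G(b')$, and take the difference of their images in $G(c_j)$. This defines a natural map
\[ \bigoplus_i H_0G(a_i)\longrightarrow\prod_jH_1G(c_j), \]
whose rank is at most the dimension of $G(b)_1\oplus G(b')_1$.

Now let $F(a_i)$ be $k$ in degree $0$, let $F(c_j)$ be $k$ in degree $1$, let $F(b')=0$, and let $F(b)$ be the identity map of $\bigoplus_\kappa k$, placed in degrees $1$ and $0$. The coordinate inclusions and projections make $F$ a diagram of large complexes, for which the rank above is $\kapp a$.\footnote{That is, the rank equals $\kappa$: the map is the inclusion of the direct sum in the product.} Each value of $F$ is quasi-isomorphic to a small complex, so $F$ defines a coherent diagram of small complexes. If it had a strict model, then by \cite[7.9.8]{cisinski}, applied in the larger universe, that model would be connected to $F$ by quasi-isomorphisms. This is impossible, since the rank is small for any diagram of small complexes.

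\medskip

The following two theorems collect what we have proved.

\begin{theorem}\label{char}
For a locally small category $I$, the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item The category $I$ is stratifiable.
\item For every model category $\M$, the map $\Theta_{I,\M}$ identifies $N(\M^I)^f$ with the complete Segal space $((N\M)^f)^I$, up to levelwise weak equivalence.
\item For every locally small model category $\M$, the functor $L(\M^I)\to\Fun(I,L\M)$ is an equivalence.
\item For every locally small model category $\M$, every functor $I\to L\M$ is equivalent to one induced by a functor $I\to\M$.
\end{enumerate}
These conditions imply that $I$ is concrete, and they are equivalent to concreteness if $I$ has finite limits or finite colimits.
\end{theorem}

\begin{proof}
Theorem \ref{main} gives (i)$\Rightarrow$(ii), and Theorem \ref{universal} gives (ii)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(iv) is immediate, and (iv)$\Rightarrow$(i) is Proposition \ref{converse}. The last sentence follows from Cases 3 and 4.
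\end{proof}

\begin{theorem}\label{hom}
Let $\M'$ be a locally small concrete model category, and let $\M$ be any model category. Then there is an equivalence of complete Segal spaces
\[ N(\Fun^h(\M',\M))^f\simeq\big((N\M)^f\big)^{(N\M')^f}. \]
In particular, every map $(N\M')^f\to(N\M)^f$ is homotopic to one induced by a functor $\M'\to\M$ preserving weak equivalences, and this functor is unique up to a zigzag of natural weak equivalences. Without concreteness, there are locally small $\M'$ and $\M$ for which such a functor need not exist.
\end{theorem}

\begin{proof}
The equivalence follows from Case 4 and Corollary \ref{relative}. Taking components in degree zero gives the second assertion.

For the last, apply the construction in Proposition \ref{converse} to the homotopy category of pointed spaces. The resulting category $\mathcal T$ is locally small and has small limits and colimits. It contains this homotopy category as the constant sequences of representable presheaves, so it is not concrete. Let $\M'$ be its underlying category, with the model structure whose weak equivalences are the isomorphisms. Then $L\M'\simeq\M'$, and condition (iv) of Theorem \ref{char} fails for $I=\M'$.
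\end{proof}

\end{document}
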